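\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\begin{document}

\title{Integral cohomology rings and homotopy types of toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral cohomology ring of every $4$-dimensional toric orbifold, with an explicit basis and a formula for all cup products, and prove that this ring determines the homotopy type. In dimension $2d$ we describe the ring combinatorially after inverting the primes up to $d/2$, hence integrally in dimension six. For large $d$ the integral description fails, even additively and for projective toric varieties.
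\end{abstract}

\maketitle

\section{Introduction}

A simple $d$-polytope $P$ and a characteristic function $\lambda$ on its facets define a $2d$-dimensional toric orbifold $X(P,\lambda)$. One would like to read the ring $H^*(X(P,\lambda);\Z)$ from the pair $(P,\lambda)$. In the smooth case it is a quotient of the Stanley--Reisner ring \cite{DJ}. If the odd cohomology vanishes, it is a quotient of the weighted Stanley--Reisner ring \cite{BSS,DKS}, although this provides no basis.

Let $P$ be a polygon with consecutive edges $E_1,\dots,E_{n+2}$, and write $\lambda_i=\lambda(E_i)=(a_i,b_i)$. Under the hypothesis $\lambda_{n+1}=(1,0)$, $\lambda_{n+2}=(0,1)$, which amounts to the existence of a smooth vertex, Fu, So and Song \cite{FSS2} constructed a basis with
\begin{equation}\label{eq_FSS}
u_i\cup u_j=a_ib_jv\qquad(1\le i\le j\le n).
\end{equation}
So and Song \cite{SS} later described the degree two classes under the weaker hypothesis $H^3(X(P,\lambda))=0$. Our main theorem needs neither hypothesis.

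To state it, choose coordinates on $\Z^2$ such that
\begin{equation}\label{eq_coord}
\lambda_{n+2}=(0,1)\quad\text{and}\quad a_{n+1}>0.
\end{equation}
This is always possible. Put $g_{n+1}=a_{n+1}$ and $t_{n+1}=a_{n+1}b_{n+1}$. For $i=n,\dots,1$ let $g_i=\gcd(a_i,g_{i+1})$, choose integers $p_i,q_i$ with $p_ig_{i+1}+q_ia_i=g_i$, and put
\[
t_i=p_i^2t_{i+1}+q_ib_i(g_i+p_ig_{i+1}),\qquad
A_i=\frac{a_i}{g_i},\qquad
B_i=\frac{g_{i+1}^2b_i-a_it_{i+1}}{g_i}.
\]

\begin{theorem}\label{thm_main}
Let $X=X(P,\lambda)$ be any $4$-dimensional toric orbifold, with coordinates as in \eqref{eq_coord}. Then $H^1(X)=0$, $H^3(X)\cong\Z/g_1$, and $H^2(X)\oplus H^4(X)$ has a basis $\{u_1,\dots,u_n;v\}$ with $\deg u_i=2$ and $\deg v=4$ such that
\[
u_i\cup u_j=A_i\,p_{i+1}p_{i+2}\cdots p_j\,B_j\,v\qquad\text{for }1\le i\le j\le n.
\]
\end{theorem}

The product of the $p$'s is $1$ when $i=j$. If $\lambda_{n+1}=(1,0)$, we may take all $p_i=1$ and $q_i=0$, and we recover \eqref{eq_FSS}. The additive structure is known \cite{Fis,Jor,KMZ}. A version of the theorem for every coefficient ring is Theorem~\ref{thm_coeff}.

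The proof computes the attaching map of the top cell, so it also gives the homotopy type. It is asked in \cite[Question 1.1]{FSS1} whether toric orbifolds with isomorphic integral cohomology rings are homotopy equivalent. That paper proves this in dimension four in the absence of $2$-torsion, by splitting off a Moore space. Partial results with $2$-torsion are in \cite{So,CS}, and the answer is negative from dimension eight on \cite{FGIL}. We settle dimension four. Write $P^3(k)=S^2\cup_ke^3$.

\begin{theorem}\label{thm_rigid}
Let $X$ and $X'$ be $4$-dimensional toric orbifolds. Every graded ring isomorphism $H^*(X';\Z)\to H^*(X;\Z)$ is induced by a homotopy equivalence. Moreover, for $k=|H^3(X)|$, the space $P^3(k)$ is a wedge summand of $X$ up to homotopy if and only if $k$ is odd.
\end{theorem}

Now let $d\geq2$ be arbitrary. For a nonempty face $F\subseteq P$, let $M_F\subseteq\Hom(\Z^d,\Z)$ be the annihilator of the characteristic vectors of the facets containing $F$. Give
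\[
\cA^{p,q}=\bigoplus_{F_0\subsetneq\dots\subsetneq F_p}\Lambda^qM_{F_p}
\]
the simplicial coboundary in $p$ and the product
\[
(\alpha\beta)(F_0,\dots,F_{p+p'})=(-1)^{qp'}\alpha(F_0,\dots,F_p)\wedge\beta(F_p,\dots,F_{p+p'})
\]
for $\alpha\in\cA^{p,q}$ and $\beta\in\cA^{p',q'}$. Let $\cH(P,\lambda)=\bigoplus\cH^{p,q}$ be its cohomology ring, graded by $p+q$.

\begin{theorem}\label{thm_higher}
For every $2d$-dimensional toric orbifold and $R=\Z[1/\lfloor d/2\rfloor!]$, there is an isomorphism of graded rings
\[
H^*(X(P,\lambda);R)\cong\cH(P,\lambda)\otimes R.
\]
In particular, $H^*(X(P,\lambda);\Z)\cong\cH(P,\lambda)$ in dimensions four and six.
\end{theorem}

The proof uses power maps of the torus, as in \cite{Tot,Jor,We}. Weber \cite{We} proved additive results of this kind for toric varieties away from small primes. Theorem~\ref{thm_higher} adds the product, and a geometric splitting handles the borderline prime, which is $2$ in dimension six.

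The groups $\cH^{p,q}$ form the $E_2$-page of the orbit spectral sequence. For toric varieties, this spectral sequence has been conjectured to collapse over $\Z$ without additive extension problems; see \cite[Section 4]{Sol}, and \cite[Section 8]{BFMH} for coefficients in $\F_2$. Franz \cite{Fr} proved this for smooth varieties. We show that the conjecture is false, so one cannot take $R=\Z$ in general.

\begin{theorem}\label{thm_counter}
For every sufficiently large $d$ there is a projective simplicial toric variety $X(P,\lambda)$ of complex dimension $d$ whose orbit spectral sequence with coefficients in $\F_2$ does not collapse at $E_2$. For this variety, $H^*(X(P,\lambda);\Z)$ and $\cH(P,\lambda)$ are not isomorphic as abelian groups.
\end{theorem}

We do not determine the least such $d$, and for $d\ge4$ we give no formula for the ring at the primes up to $d/2$.

Section~\ref{sec_prelim} collects the background. Section~\ref{sec_cell} constructs a cellular model in dimension four. Theorems~\ref{thm_main} to~\ref{thm_counter} are proved in Sections~\ref{sec_main} to~\ref{sec_counter}, in that order.

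\section{Preliminaries}\label{sec_prelim}

\subsection{Toric orbifolds}
A characteristic function assigns to each facet $E_i$ of $P$ a primitive vector $\lambda_i\in\Z^d$, in such a way that facets with a common point receive linearly independent vectors. Let $T=\R^d/\Z^d$. For a face $F$, let $T_F$ be the subtorus spanned by the $\lambda_i$ with $F\subseteq E_i$. Then
\[
X(P,\lambda)=P\times T/\!\sim,
\]
where $(x,y)\sim(x,y')$ if $x\in F$ and $y-y'\in T_F$. The projection to $P$ is denoted by $\pi$. The lattice $M_F$ is the character lattice of $T/T_F$, and its rank is $\dim F$. If the $\lambda_i$ are the facet normals of $P$, then $X(P,\lambda)$ is homeomorphic to the projective toric variety of the normal fan \cite{Fr2}.

\subsection{Third homotopy groups}\label{sec_whitehead}
Let $\eta\colon S^3\to S^2$ be a Hopf map. For classes $x,y$ in $\pi_2$ of a space, put $\gamma(x)=x\circ\eta$ and $[x,y]=\gamma(x+y)-\gamma(x)-\gamma(y)$. Let $W$ be a finite wedge of $2$-spheres, $\{e_i\}$ a basis of $\pi_2(W)$, and $\{\varepsilon_i\}$ the dual basis of $H^2(W)$. We use the following results of Whitehead \cite{Wh1,Wh2}.
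\begin{enumerate}
\item The bracket is bilinear, and $\gamma(rx)=r^2\gamma(x)$ for $r\in\Z$.
\item Each $\omega\in\pi_3(W)$ is uniquely $\sum_ic_{ii}\gamma(e_i)+\sum_{i<j}c_{ij}[e_i,e_j]$ for a symmetric integer matrix $(c_{ij})$. In $W\cup_\omega e^4$ one has $\varepsilon_i\cup\varepsilon_j=c_{ij}v$, where $v$ is dual to the suitably oriented $4$-cell.
\item If $\tau$ is the bottom cell of $P^3(k)$, then $\gamma(\tau)$ has order $k$ for odd $k$ and order $2k$ for even $k$.
\end{enumerate}
By the Bott--Samelson theorem, $H_*(\Omega W)$ is the tensor algebra on $\pi_2(W)$, placed in degree one. Consider the Hurewicz map $h\colon\pi_3(W)=\pi_2(\Omega W)\to H_2(\Omega W)$. It is an isomorphism for $W=S^2$, so we may choose the sign of $\eta$ such that $h(\gamma(x))=x\otimes x$. For $\omega$ as in (2), this gives
\begin{equation}\label{eq_h}
h(\omega)=\sum_{i,j}c_{ij}\,e_i\otimes e_j.
\end{equation}

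\subsection{Diagrams of lattices}
A \emph{diagram} in a lattice $M$ is a family of direct summands $M_c\subseteq M$, indexed by a finite poset $\cC$, with $M_c\subseteq M_{c'}$ for $c\le c'$. For a functor $\Phi$ from lattices to abelian groups, let $H^*(\cC;\Phi)$ be the cohomology of the complex $\bigoplus_{c_0<\dots<c_p}\Phi(M_{c_p})$. These are the derived limits of $c\mapsto\Phi(M_c)$.

If $\cC$ is the face poset of a regular cell complex, they are the cohomology groups of the sheaf with stalk $\Phi(M_c)$ on the open cell $c$. They are then also computed by the cellular complex $\bigoplus_{\dim c=p}\Phi(M_c)$. In particular,
\begin{equation}\label{eq_range}
\cH^{p,q}=0\quad\text{unless }(p,q)=(0,0)\text{ or }1\le q\le p\le d.
\end{equation}

\section{A cellular model in dimension four}\label{sec_cell}

In Sections~\ref{sec_cell} to~\ref{sec_rigid}, $P$ is a polygon with $m=n+2$ edges and $X=X(P,\lambda)$. Let $W=\bigvee_{i=1}^mS^2$, with inclusions $e_1,\dots,e_m$. Define $a=\sum a_ie_i$ and $b=\sum b_ie_i$ in $\pi_2(W)$, and
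\[
\omega=\sum_{i}a_ib_i\,\gamma(e_i)+\sum_{i<j}a_ib_j\,[e_i,e_j]\in\pi_3(W).
\]

\begin{prop}\label{prop_cell}
The space $X$ is homotopy equivalent to $W\cup_ae^3\cup_be^3\cup_\omega e^4$.
\end{prop}

\begin{proof}
Since $\lambda_i$ is primitive, the character $\chi_i=\det(\lambda_i,-)\colon T\to\R/\Z$ has kernel $T_{E_i}$. Collapse the contractible subcomplex $P\times\{0\}\subset X$. Then $\pi^{-1}(\partial P)$ becomes $W$, whose $i$-th sphere is $(E_i/\partial E_i)\wedge(T/T_{E_i})$. Base $P$ at the vertex $E_m\cap E_1$. The rest of the quotient is the reduced cone $P\wedge T$ on $\partial P\wedge T=\Sigma T$. Going once around $\partial P$, we see that it is attached by the ordered sum
\[
f=e_1\circ\Sigma\chi_1+\dots+e_m\circ\Sigma\chi_m\in[\Sigma T,W].
\]

Let $r_1,r_2\colon T\to S^1$ be the projections and $r_3\colon T\to S^2$ the pinch map. The sum of their suspensions is a homotopy equivalence $\Sigma T\to S^2\vee S^2\vee S^3$. Hence
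\[
f=\alpha\circ\Sigma r_1+\beta\circ\Sigma r_2+\omega'\circ\Sigma r_3
\]
for some $\alpha,\beta\in\pi_2(W)$ and $\omega'\in\pi_3(W)$, and $X\simeq W\cup_\alpha e^3\cup_\beta e^3\cup_{\omega'}e^4$.

The two expressions for $f$ write its adjoint $\tilde f\colon T\to\Omega W$ as a pointwise product in two ways. Let $\sigma_1,\sigma_2\in H_1(T)$ be the coordinate circles. Evaluating $\tilde f_*$ on them gives $\alpha=-b$ and $\beta=a$. The reduced diagonal of $[T]$ is $\sigma_1\otimes\sigma_2-\sigma_2\otimes\sigma_1$, so evaluating on $[T]$ gives
\[
\sum_{i<j}(a_ib_j-a_jb_i)\,e_i\otimes e_j=\alpha\otimes\beta+h(\omega').
\]
Thus the coefficient of $e_i\otimes e_j$ in $h(\omega')$ is $a_ib_j$ for $i<j$ and $a_jb_i$ for $i\ge j$. By \eqref{eq_h}, $\omega'=\omega$.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

For $x=\sum x_i\varepsilon_i\in H^2(W)$, write $a(x)=\sum a_ix_i$ and $b(x)=\sum b_ix_i$. Let $c$ be the symmetric bilinear form with $c(\varepsilon_i,\varepsilon_j)=a_ib_j$ for $i\le j$.

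\begin{theorem}\label{thm_coeff}
For any commutative ring $R$ we have $H^1(X;R)=0$ and
\[
H^2(X;R)=\Big\{x\in R^m\ \Big|\ \sum x_i\lambda_i=0\Big\},\quad
H^3(X;R)\cong R^2\Big/\sum R\lambda_i,\quad H^4(X;R)=Rv.
\]
For $x,y\in H^2(X;R)$,
\[
x\cup y=c(x,y)\,v=\sum_{i<j}\det(\lambda_i,\lambda_j)\,x_iy_j\,v.
\]
\end{theorem}

\begin{proof}
The only nonzero cellular coboundary in Proposition~\ref{prop_cell} is $(a,b)\colon R^m\to R^2$, which gives the groups. Restriction to the subcomplex $W\cup_\omega e^4$ is injective on $H^2$ and bijective on $H^4$. So $x\cup y=c(x,y)v$ by Section~\ref{sec_whitehead}(2). The last sum differs from $c(x,y)$ by $b(x)a(y)=0$.
\end{proof}

For toric surfaces and $R=\Z$, this is the mixed area formula for the product of Minkowski weights \cite{FS}. When $H^3(X)=0$, the lattice of relations among the $\lambda_i$ and the triangular matrix of determinants also appear in \cite{SS}.

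\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_coord}, $\Z^2/\sum\Z\lambda_i\cong\Z/g_1$. The elements $y_i=\varepsilon_i-b_i\varepsilon_{n+2}$, $1\le i\le n+1$, form a basis of $\ker b$. They satisfy $a(y_i)=a_i$ and $c(y_i,y_j)=-b_ia_j$ for $i\le j$. Hence
\begin{equation}\label{eq_tail}
c(y_l,x)=-b_l\,a(x)\qquad\text{for }x\in\langle y_l,\dots,y_{n+1}\rangle.
\end{equation}
Put $w_{n+1}=y_{n+1}$, and for $i=n,\dots,1$ define
\[
u_i=\frac{g_{i+1}}{g_i}\,y_i-\frac{a_i}{g_i}\,w_{i+1},\qquad w_i=q_iy_i+p_iw_{i+1}.
\]
Each step is a substitution of determinant one, so $u_1,\dots,u_n,w_1$ is a basis of $\ker b$. By descending induction and \eqref{eq_tail},
\[
a(u_i)=0,\qquad a(w_i)=g_i,\qquad c(w_i,w_i)=-t_i.
\]
Therefore $u_1,\dots,u_n$ is a basis of $H^2(X)=\ker a\cap\ker b$.

By \eqref{eq_tail} again, $c(w_{j+1},u_j)=-B_j$, and $c(y_l,u_j)=0$ for $l\le j$. For $i\le j$ it follows that
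\[
c(u_i,u_j)=-A_i\,c(w_{i+1},u_j)=-A_ip_{i+1}\cdots p_j\,c(w_{j+1},u_j)=A_ip_{i+1}\cdots p_jB_j.\qedhere
\]
\end{proof}

\begin{eg}
The vectors $(-5,-2),(4,1),(3,2),(0,1)$ on a square have no smooth vertex. Taking $p_2=-1$ and $q_2=1$, we get $(A_1,A_2)=(-5,4)$ and $(B_1,B_2)=(18,-15)$. So $H^3(X)=0$, $u_1^2=-90v$, $u_1u_2=-75v$ and $u_2^2=-60v$.
\end{eg}

\section{Homotopy classification}\label{sec_rigid}

We keep the coordinates \eqref{eq_coord} and put $k=g_1=|H^3(X)|$. The $2$-primary part of the attaching map is controlled by the following congruence.

\begin{lemma}\label{lem_parity}
All values of $c$ are divisible by $k$. If $k$ is even, then $c(x,x)\equiv a(x)\pmod{2k}$ for all $x\in H^2(W)$.
\end{lemma}

\begin{proof}
The first claim holds because $k$ divides every $a_i$. If $k$ is even, every $b_i$ is odd, because $\lambda_i$ is primitive. Thus $c(x,x)\equiv\sum a_ib_ix_i^2\equiv\sum a_ix_i\pmod{2k}$.
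\end{proof}

\begin{prop}\label{prop_normal}
Let $u_1,\dots,u_n$ be any basis of $H^2(X)$, let $v$ be either generator of $H^4(X)$, and write $u_i\cup u_j=m_{ij}v$. Then
\[
X\simeq\Big(\bigvee_{i=1}^nS^2\vee P^3(k)\Big)\cup_\varphi e^4,\qquad
\varphi=\sum_im_{ii}\gamma(f_i)+\sum_{i<j}m_{ij}[f_i,f_j]+k\gamma(\tau),
\]
where $f_i$ is the $i$-th sphere. Under this equivalence, $u_i$ and $v$ are dual to $f_i$ and $e^4$.
\end{prop}

\begin{proof}
Reversing the $4$-cell changes the signs of $v$ and $\varphi$, and $-k\gamma(\tau)=k\gamma(\tau)$. So we may assume that $v$ is the class in Theorem~\ref{thm_coeff}.

With $w_1$ as in the proof of Theorem~\ref{thm_main}, the elements $u_1,\dots,u_n,w_1,\varepsilon_{n+2}$ form a basis of $H^2(W)$. The dual basis of $\pi_2(W)$ has the form $f_1,\dots,f_n,\tau,b$, and $a=k\tau$. Hence $W\cup_ae^3\cup_be^3\simeq\bigvee_{i=1}^nS^2\vee P^3(k)$. In this space $b=0$, so by \eqref{eq_h} the image of $\omega$ is
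\[
\sum_im_{ii}\gamma(f_i)+\sum_{i<j}m_{ij}[f_i,f_j]+\sum_ic(u_i,w_1)[f_i,\tau]+c(w_1,w_1)\gamma(\tau).
\]
The third sum vanishes, by Lemma~\ref{lem_parity} and $k\tau=0$. Since $a(w_1)=k$, the same lemma and Section~\ref{sec_whitehead}(3) show that the last term is $k\gamma(\tau)$ for both parities of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
Given a ring isomorphism, apply Proposition~\ref{prop_normal} to a basis for $X'$ and to its image. Both spaces are then equivalent to the same complex $Y$. The isomorphism becomes an automorphism of $H^*(Y)$ which is the identity in even degrees and multiplies $H^3(Y)=\Z/k$ by an integer $r$ prime to $k$.

Take the self-equivalence of $P^3(k)$ of degree $r$ on both cells, together with the identity of the spheres. This fixes $\varphi$, because $kr^2\gamma(\tau)=k\gamma(\tau)$. So it extends to a self-equivalence of $Y$ of degree one on the top cell, which induces the required automorphism.

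If $k$ is odd, then $k\gamma(\tau)=0$ and $P^3(k)$ splits off. Let $k$ be even, and suppose that there is a homotopy retraction $\rho\colon Y\to P^3(k)$. It is bijective on the torsion of $\pi_2$, so $\rho_*\tau=r\tau$ with $r$ odd. Write $\rho_*f_i=x_i\tau$. By Lemma~\ref{lem_parity}, $2k$ divides $\sum_{i,j}m_{ij}x_ix_j$. Since $\varphi$ is null homotopic in $Y$,
\[
0=\rho_*\varphi=\Big(\sum_{i,j}m_{ij}x_ix_j+kr^2\Big)\gamma(\tau)=k\gamma(\tau).
\]
This contradicts Section~\ref{sec_whitehead}(3).
\end{proof}

\section{Toric orbifolds of higher dimension}\label{sec_higher}

Let $X=X(P,\lambda)$ have dimension $2d\ge4$, and put $M=\Hom(\Z^d,\Z)$. Pullback to $P\times T$ identifies $R^q\pi_*\Z$ with the subsheaf of the constant sheaf $\Lambda^qM$ whose stalk on the interior of $F$ is $\Lambda^qM_F$. The algebra $\cA$ is the \v Cech algebra of these sheaves for the cover by open vertex stars of the barycentric subdivision. So the Leray spectral sequence of $\pi$ has $E_2=\cH(P,\lambda)$ as a bigraded ring.

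For $t\ge2$, the commuting maps $\psi_t[x,y]=[x,ty]$ act on the spectral sequence, by $t^q$ on the $q$-th row. These maps do not always separate $\cH^{d,1}$ from the other terms of degree $d+1$, so we first split it off geometrically.

\begin{lemma}\label{lem_corner}
The group $\cH^{d,1}$ survives to a subgroup of $H^{d+1}(X)$. This subgroup has a complement which is invariant under all $\psi_t^*$ and contains all products of classes of positive degree.
\end{lemma}

\begin{proof}
The cellular complex gives $\cH^{d,1}=M/\sum_iM_{E_i}$. Evaluation at $\lambda_1$ identifies this group with $\Z/k$ for some $k\geq1$. Then $\lambda_1/k$ lies in every $T_{E_i}$.

Let $Z$ be the quotient of $P\times\R/\Z$ by the relation $(x,s)\sim(x,s+1/k)$ for $x\in\partial P$. The formula $\jmath[x,s]=[x,s\lambda_1]$ defines a map $Z\to X$ over $P$, which commutes with the power maps. The first direct image sheaf of $Z\to P$ has stalk $\Z$ in the interior and $k\Z$ on $\partial P$. So the only nonzero terms in the Leray spectral sequence of $Z$ are
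\[
E_2^{0,0}\cong E_2^{0,1}\cong\Z,\qquad E_2^{d,1}=\Z/k.
\]
Moreover, $\jmath^*$ is an isomorphism on $E_2^{d,1}$. It follows that $\cH^{d,1}$ survives and that the kernel of $\jmath^*$ on $H^{d+1}(X)$ is an invariant complement. It contains the products because $H^1(X)=0$ and $H^j(Z)=0$ for $2\le j\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}]
We use coefficients in $R$. Let $S=R[z_2,z_3,\dots]$ act with $z_t=\psi_t^*$, and let $I_q\subset S$ be the ideal generated by all $z_t-t^q$. If a prime $\ell$ divides $t^q-t^{q'}$ for all $t$, then $\ell-1$ divides $q-q'$. Therefore
\begin{equation}\label{eq_comax}
I_q+I_{q'}=S\qquad\text{if }q,q'\ge1\text{ and }0<|q-q'|<\lfloor d/2\rfloor.
\end{equation}
By \eqref{eq_range}, a nonzero differential $d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ requires $r\le q\le p\le d-r$, so $r\le\lfloor d/2\rfloor$. Its image is killed by $I_q+I_{q-r+1}=S$. Thus the spectral sequence collapses.

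For $j\ge2$, let $U^j=H^j(X;R)$ if $j\neq d+1$, and let $U^{d+1}$ be the complement of Lemma~\ref{lem_corner} tensored with $R$. Then $U^j$ is filtered with quotients $E_2^{j-q,q}$, where
\[
\max(1,j-d)\le q\le j/2,\qquad\text{and}\quad q\ge2\ \text{ if }j=d+1.
\]
For fixed $j$, any two such values of $q$ differ by less than $\lfloor d/2\rfloor$. The module $U^j$ is killed by the product of the corresponding ideals $I_q$. By \eqref{eq_comax} and the Chinese remainder theorem, it is the direct sum of the submodules $U^{j-q,q}$ annihilated by these ideals. Each $U^{p,q}$ lies in filtration $p$ and maps isomorphically onto $E_2^{p,q}$. Let $U^{d,1}$ be the subgroup $E_2^{d,1}$.

Consider a product of elements of $U^{p,q}$ and $U^{p',q'}$. If $p+p'>d$, it vanishes by filtration. Otherwise it lies in $U^{p+q+p'+q'}$ and is killed by $I_{q+q'}$, so it belongs to $U^{p+p',q+q'}$. Hence the splitting is multiplicative.
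\end{proof}

\section{Failure of the integral description}\label{sec_counter}

We first express a differential as an algebraic operation $\Delta$. We then find a diagram on which $\Delta\neq0$, and finally approximate that diagram $2$-adically by a toric orbifold.

\subsection{The operation $\Delta$}
For a lattice $\Gamma$, put $V(\Gamma)=\Gamma/2$. Let $Q(\Gamma)$ be the group of functions $f\colon\Hom(\Gamma,\Z)\to\F_2$ such that
\[
\partial f(y,y')=f(y+y')-f(y)-f(y')
\]
is bilinear. There is a natural exact sequence
\begin{equation}\label{eq_four}
0\longrightarrow V\longrightarrow Q\overset{\partial}{\longrightarrow}V\otimes V\longrightarrow\Lambda^2V\longrightarrow0.
\end{equation}
Indeed, the image of $\partial$ consists of all symmetric forms, as one sees from the functions $\binom{x_i}{2}$ and $x_ix_j$ of the coordinates. Every $f\in Q(\Gamma)$ is periodic modulo $4$, so \eqref{eq_four} depends functorially on $\Gamma/4$.

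For a diagram on $\cC$, the two connecting homomorphisms of \eqref{eq_four} compose to
\[
\Delta\colon H^p(\cC;\Lambda^2V)\to H^{p+2}(\cC;V).
\]
This operation is natural for maps of posets and for morphisms of diagrams modulo $4$. It is a version for diagrams of the characteristic class of Charlap and Vasquez \cite{CV}.

\begin{lemma}\label{lem_d2}
If $\Delta\ne0$ for the diagram $\{M_F\}$ of $(P,\lambda)$, then
\[
\dim H^*(X(P,\lambda);\F_2)<\dim H^*(\cA\otimes\F_2).
\]
\end{lemma}

\begin{proof}
The barycentric subdivision of $P$ exhibits $X(P,\lambda)$ as the homotopy colimit of the tori $T/T_F$; compare \cite{WZZ}. These tori are naturally weakly equivalent to the classifying spaces of the groups $\Hom(M_F,\Z)$. So $H^*(X(P,\lambda);\F_2)$ is computed by the double complex of group cochains
\[
\bigoplus_{F_0\subsetneq\dots\subsetneq F_p}C^q(\Hom(M_{F_p},\Z);\F_2).
\]
Its spectral sequence has $E_2=H^*(\cA\otimes\F_2)$. The complex $Q\to V\otimes V$ is a subcomplex of the group cochains, in degrees $1$ and $2$, and the inclusion induces isomorphisms on $H^1$ and $H^2$. Hence $d_2\colon E_2^{p,2}\to E_2^{p+2,1}$ equals $\Delta$.
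\end{proof}

\subsection{A configuration of fifteen lines}
From now on, $N=\Z^4$ with basis $e_1,\dots,e_4$, and $M$ is the dual lattice with dual basis $x_1,\dots,x_4$. A \emph{point} is a nonempty subset $K\subseteq\{1,2,3,4\}$, and we put $e_K=\sum_{i\in K}e_i$. A \emph{line} is a triple $L=\{I,J,I\cup J\}$, where $I$ and $J$ are disjoint, $|I|\in\{1,2\}$ and $|J|=2$. If $|I|=2$, we require $1\in I$. There are $15$ points and $15$ lines; this is the Cremona--Richmond configuration.

Set $\epsilon_{L,I}=\epsilon_{L,J}=1$, $\epsilon_{L,I\cup J}=-1$, and $\epsilon_{L,K}=0$ for $K\notin L$. Then
\begin{equation}\label{eq_rel}
\sum_K\epsilon_{L,K}\,e_K=0.
\end{equation}
Let $M_K$ be the annihilator of $e_K$, let $M_L=M_I\cap M_J$, and put
\[
\omega_L=\det(e_I,e_J,-,-)\in\Lambda^2M_L.
\]
Define $s\colon\Lambda^2M\to M\otimes M$ by $s(x_i\wedge x_j)=x_i\otimes x_j$ for $i<j$.

\begin{lemma}\label{lem_config}
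\begin{enumerate}
\item For each point $K$ there is $\eta_K\in\Lambda^2M$ such that $\sum_L\epsilon_{L,K}\,\omega_L=2\eta_K$.
\item The integer $\sum_Ls(\omega_L)(e_I,e_J)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ and $K'$ are distinct points of $L$, then $\omega_L=\pm\det(e_K,e_{K'},-,-)$. By symmetry it suffices to prove (1) for the four points below. We list one further point on each of the three lines through $K$:
\[
\begin{array}{c|cccc}
K&1&12&123&1234\\\hline
K'&23,\,24,\,34&3,\,4,\,34&1,\,2,\,3&12,\,13,\,14
\end{array}
\]
In each case $\sum e_{K'}$ is congruent to $0$ or $e_K$ modulo $2$, which proves (1).

For (2), if $|I|=1$ and $l\notin I\cup J$, then every monomial of $\omega_L$ contains $x_l$. Such a line contributes $0$. If $|I|=2$, then $\omega_L\equiv(\sum_{i\in I}x_i)\wedge(\sum_{j\in J}x_j)$ modulo $2$. The contribution is then congruent to the number of pairs $(i,j)\in I\times J$ with $i<j$. For $I=12,13,14$ these numbers are $4,3,2$.
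\end{proof}

\begin{lemma}\label{lem_poset}
There is a diagram in $M$, on a finite poset $\cC$ with a greatest element $\top$ and with $M_\top=M$, such that $\Delta$ is nonzero on $H^4(\cC;\Lambda^2V)$.
\end{lemma}

\begin{proof}
\noindent\underline{Step I: the diagram.}
Let $Y_0$ be the Moore space with six $3$-cells and six $4$-cells whose reduced cellular chain complex is $\Lambda^2M\xrightarrow{2}\Lambda^2M$. For each line $L$, attach a $4$-cell $c_L$ with boundary $\omega_L$.

For each point $K$, regard $\eta_K$ as a $4$-chain of $Y_0$. By Lemma~\ref{lem_config}(1), $\sum_L\epsilon_{L,K}c_L-\eta_K$ is a cycle in the $2$-connected complex $Y_0\cup\bigcup_{L\ni K}c_L$. By the Hurewicz theorem it is spherical there. Attach a $5$-cell $c_K$ to that subcomplex with this boundary. Call the resulting complex $Y$.

Choosing the attaching maps to be simplicial, we may triangulate $Y$ so that each open cell is a union of open simplices. Let $\cC_0$ be the poset of simplices. Assign the lattice $0$ to the simplices of $Y_0$, the lattice $M_L$ to those in the open cell $c_L$, and $M_K$ to those in the open cell $c_K$. Adjoin $\top$ to obtain $\cC$.

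For a functor $\Phi$ in \eqref{eq_four}, put $\overline\Phi_c=\Phi(M)/\Phi(M_c)$. These quotients again form an exact sequence, and they vanish at $\top$. Since $\cC$ is contractible, there are isomorphisms
\[
H^p(Y;\overline\Phi)\cong H^{p+1}(\cC;\Phi)\qquad(p\ge1)
\]
commuting with $\Delta$. The sheaf $\overline\Phi$ is constant on each open cell of $Y$, so we may compute its cohomology with the original cells. It suffices to find $z\in H^3(Y;\overline{\Lambda^2V})$ with $\Delta z\ne0$.

\smallskip
\noindent\underline{Step II: a representative of $\Delta z$.}
Let $z$ be the cochain that reduces a $3$-chain, which is an element of $\Lambda^2M$, modulo $2$. It is a cocycle because $\omega_L\in\Lambda^2M_L$. Its lift $s\circ z$ to $\overline{V\otimes V}$ has coboundary $0$ on $Y_0$ and $s(\omega_L)$ on $c_L$.

Choose a lift $\theta_L\in V(M_L)\otimes V(M_L)$ of $\omega_L$, and then $f_L\in Q(M)$ with $\partial f_L=s(\omega_L)-\theta_L$. The class $\Delta z$ is represented by the cochain
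\[
c_K\longmapsto\sum_L\epsilon_{L,K}f_L\ \in\ \overline V_K\subset\overline Q_K.
\]

\smallskip
\noindent\underline{Step III: evaluation.}
Every function in $Q(M_K)$ vanishes at $e_K$, so evaluation at $e_K$ is defined on $\overline Q_K$. For a $5$-cochain $g$ with coefficients in $\overline V$, put $\kappa(g)=\sum_Kg(c_K)(e_K)\in\F_2$.

The functional $\kappa$ vanishes on coboundaries. For the values of a $4$-cochain on the cells $c_L$, this follows from \eqref{eq_rel}. For its values on $Y_0$, it follows from $\sum_K\eta_K\otimes e_K=0$, which holds because
\[
2\sum_K\eta_K\otimes e_K=\sum_L\omega_L\otimes\sum_K\epsilon_{L,K}e_K=0.
\]
Since $\theta_L(e_I,e_J)=0$, Lemma~\ref{lem_config}(2) gives
\[
\kappa(\Delta z)=\sum_L\big(f_L(e_I)+f_L(e_J)-f_L(e_I+e_J)\big)=\sum_Ls(\omega_L)(e_I,e_J)=1
\]
in $\F_2$.
\end{proof}

\subsection{Realization by a toric orbifold}

\begin{lemma}\label{lem_polytope}
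For every sufficiently large $d$ there are a simple $d$-polytope $P$ and vectors $\lambda_i\in N$ on its facets, possibly zero or dependent, with the following property. For the diagram of annihilators $M_F\subseteq M$ on the face poset of $P$, the operation $\Delta$ is nonzero in degree $4$.
\end{lemma}

\begin{proof}
Take $\cC=\cC_0\cup\{\top\}$ from Lemma~\ref{lem_poset}, let $\mathcal I=\cC_0\times\{1,2,3,4\}$, and let $d\ge|\mathcal I|$. Index $|\mathcal I|$ of the facets of a $d$-simplex by $\mathcal I$. In order of increasing dimension, truncate the faces $\bigcap_{i\in\sigma}E_i$ for which the projection of $\sigma\subseteq\mathcal I$ to $\cC_0$ is not a chain. In the resulting simple polytope $P$, the facets indexed by $\sigma\subseteq\mathcal I$ meet if and only if $\sigma$ projects to a chain.

For $c\in\cC_0$, label the four facets $E_{(c,j)}$ by vectors whose common annihilator is $M_c$. Label all other facets by $0$. For a face $F$, let $\rho(F)$ be the least $c$ such that $F$ lies in some $E_{(c,j)}$, and let $\rho(F)=\top$ if there is none. Then $\rho$ preserves order and $M_{\rho(F)}\subseteq M_F$. So we can pull back classes from $\cC$ to the face poset, compatibly with $\Delta$.

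It remains to show that this pullback is injective. Restrict it to the poset $\cC'$ of the faces $\bigcap_{c\in\mathbf c}\bigcap_jE_{(c,j)}$, where $\mathbf c$ is a possibly empty chain in $\cC_0$. On $\cC'$ we have $M_F=M_{\rho(F)}$. For $c\in\cC_0$, the poset $\{F\in\cC'\mid\rho(F)\le c\}$ deformation retracts, by $\mathbf c\mapsto\mathbf c\cap\cC_{\le c}$, onto the subdivision of the cone $\cC_{\le c}$. For $c=\top$ it has a greatest element. All these posets are therefore contractible, so $\rho|_{\cC'}$ induces isomorphisms on derived limits by cofinality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
Take $P$ and $\lambda_i$ from Lemma~\ref{lem_polytope}. Write $\Z^d=N\oplus\Z^{d-4}$, with dual lattice $\widetilde M=M\oplus M'$. Choose vectors $\mu_i\in\Z^{d-4}$, any $d-4$ of which are independent. Let $\nu$ bound the $2$-adic valuations of the nonzero minors of the matrix $(\mu_i)$. For an integer $r$ to be fixed below and $t>r+\nu$, choose
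\[
\tilde\lambda_i\in\Z^d,\qquad\tilde\lambda_i\equiv(\lambda_i,2^r\mu_i)\pmod{2^t}.
\]
The directions of the vectors in a congruence class are dense, so we may take each $\tilde\lambda_i$ arbitrarily close in direction to the normal of $E_i$. The $\tilde\lambda_i$ are then the normals of a simple polytope combinatorially equivalent to $P$. Let $X$ be the corresponding projective toric variety, and let $\widetilde M_F\subseteq\widetilde M$ be its diagram. We compare this diagram with $\{M_F\}$ in two ways.

First, if $(\xi,\xi')\in\widetilde M_F$, then $\xi(\lambda_i)\equiv0\pmod{2^r}$ for all $E_i\supseteq F$. These evaluations embed $M/M_F$ in a lattice. So we can fix $r$ large enough that the congruences force $\xi\in M_F+4M$, for every $F$. The projection $\widetilde M\to M$ then induces a morphism of diagrams
\begin{equation}\label{eq_mod4}
\widetilde M_F/4\longrightarrow M_F/4.
\end{equation}

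Second, let $\dim F\ge4$ and $\xi\in M_F$. At most $d-4$ facets contain $F$, and for these $(\xi,0)(\tilde\lambda_i)$ is divisible by $2^t$. By Cramer's rule, the equations $(\xi,\xi')(\tilde\lambda_i)=0$ have a rational solution $\xi'$ whose coordinates have $2$-adic valuation at least $t-r-\nu\geq1$. Clearing odd denominators, we obtain
\[
V(M_F)\oplus0\subseteq V(\widetilde M_F)\qquad\text{whenever }\dim F\ge4.
\]

Now represent a class of degree $4$ for $\{M_F\}$, with coefficients in $\Lambda^2V$ and nonzero image under $\Delta$, by a cellular cocycle on the $4$-dimensional faces. By the last inclusion, it is also a cocycle for $\{\widetilde M_F\}$, and \eqref{eq_mod4} maps this cocycle back to the original one. By naturality, $\Delta\ne0$ for $\{\widetilde M_F\}$.

Lemma~\ref{lem_d2} shows that $H^*(X;\F_2)$ has smaller dimension than $H^*(\cA\otimes\F_2)$, which is the $E_2$-page of the orbit spectral sequence. So that spectral sequence does not collapse. An isomorphism of groups $H^*(X;\Z)\cong H^*(\cA)$ would make the two dimensions equal, by the universal coefficient theorem. Hence no such isomorphism exists.
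\end{proof}

\begin{thebibliography}{BFMH}

\bibitem[BSS]{BSS} A. Bahri, S. Sarkar and J. Song, \emph{On the integral cohomology ring of toric orbifolds and singular toric varieties}, Algebr. Geom. Topol. 17 (2017), 3779--3810.

\bibitem[BFMH]{BFMH} F. Bihan, M. Franz, C. McCrory and J. van Hamel, \emph{Is every toric variety an M-variety?}, arXiv:math/0510228.

\bibitem[CV]{CV} L. S. Charlap and A. T. Vasquez, \emph{The cohomology of group extensions}, Trans. Amer. Math. Soc. 124 (1966), 24--40.

\bibitem[CS]{CS} T. Cutler and T. So, \emph{On the homotopy types of $4$-dimensional toric orbifolds}, preprint.

\bibitem[DKS]{DKS} A. Darby, S. Kuroki and J. Song, \emph{Equivariant cohomology of torus orbifolds}, arXiv:1809.03678.

\bibitem[DJ]{DJ} M. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem[Fis]{Fis} S. Fischli, \emph{On toric varieties}, dissertation, Universit\"at Bern, 1992.

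\bibitem[Fr1]{Fr} M. Franz, \emph{On the integral cohomology of smooth toric varieties}, arXiv:math/0308253.

\bibitem[Fr2]{Fr2} M. Franz, \emph{Describing toric varieties and their equivariant cohomology}, Colloq. Math. 121 (2010), 1--16.

\bibitem[FGIL]{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem[FSS1]{FSS1} X. Fu, T. So and J. Song, \emph{The homotopy classification of four-dimensional toric orbifolds}, arXiv:2011.13537.

\bibitem[FSS2]{FSS2} X. Fu, T. So and J. Song, \emph{The integral cohomology rings of four-dimensional toric orbifolds}, arXiv:2304.03936.

\bibitem[FS]{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[Jor]{Jor} A. Jordan, \emph{Homology and cohomology of toric varieties}, dissertation, Universit\"at Konstanz, 1998.

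\bibitem[KMZ]{KMZ} H. Kuwata, M. Masuda and H. Zeng, \emph{Torsion in the cohomology of torus orbifolds}, arXiv:1604.03138.

\bibitem[So]{So} T. So, \emph{Steenrod operations for $4$-dimensional toric orbifolds}, preprint.

\bibitem[SS]{SS} T. So and J. Song, \emph{Integral bases for the second degree cohomology of $4$-dimensional toric orbifolds}, arXiv:2604.02562.

\bibitem[Sol]{Sol} G. Solomadin, \emph{Rational cohomology of toric diagrams}, arXiv:2401.14146.

\bibitem[Tot]{Tot} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014), e17.

\bibitem[We]{We} A. Weber, \emph{On torsion in homology of singular toric varieties}, arXiv:math/0509418.

\bibitem[WZZ]{WZZ} V. Welker, G. M. Ziegler and R. T. \v Zivaljevi\'c, \emph{Homotopy colimits: comparison lemmas for combinatorial applications}, J. Reine Angew. Math. 509 (1999), 117--149.

\bibitem[Wh1]{Wh1} J. H. C. Whitehead, \emph{On simply connected, $4$-dimensional polyhedra}, Comment. Math. Helv. 22 (1949), 48--92.

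\bibitem[Wh2]{Wh2} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. 52 (1950), 51--110.

\end{thebibliography}

\end{document}
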